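\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\EEO}{\textsc{Euclidean Embedding with Outliers}}
\newcommand{\EMVD}{\textsc{Euclidean Metric Violation Distance}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\parbox{.92\textwidth}{#1\\ \emph{Input:} #2\\ \emph{Task:} #3}}\end{center}}

\title{One Dimension Too Many: Repairing Euclidean Distances\\ Is Harder than Removing Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance space on $n$ points can be made isometrically embeddable in $\R^d$ by deleting outliers or by modifying distances. Bentert, Fomin, Golovach, Ramanujan, and Saurabh gave a polynomial-time $(d+3)$-approximation for the number of outliers. Fan gave an $O(d^2)$-approximation for the number of modifications and asked whether $O(d)$ is possible.

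We answer this question in the negative. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the number of modifications cannot be approximated in polynomial time within $n^{3/2-\eps}$, and hence not within $d^{3/2-\eps}$, for any $\eps>0$. The strongest earlier lower bound was subpolynomial. We also prove that the number of outliers is NP-hard to approximate within $n^{1-\eps}$, so the exponent in the ratio $d+3$ is optimal. Both results hold when the input is already embeddable in $\R^{d+1}$.

The proofs have two ingredients of independent interest. The first is that the sparsest nonzero vector of a real subspace is NP-hard to approximate within $n^{1-\eps}$. The second is a rigidity theorem: if no hyperplane contains almost all points of a configuration, then a generic affine image of it cannot lose a dimension through few modifications. We do not use the PCP theorem.
\end{abstract}

\section{Introduction}

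The classical criteria of Menger and Schoenberg decide in polynomial time whether a table of numbers lists the pairwise distances of points in $\R^d$; see~\cite{Blumenthal}. Measured distances, such as those in sensor localization or molecular conformation, contain errors. The question then becomes how little of the table has to be given up. Sidiropoulos, Wang, and Wang~\cite{SWW} studied the deletion of points, and Bentert, Fomin, Golovach, Ramanujan, and Saurabh~\cite{BFGRS} added the modification of individual distances. We consider the unweighted versions of both problems.

\defproblem{\EEO}{A distance space $(X,\rho)$ and an integer $d\ge1$.}{Delete the fewest points so that the rest embeds isometrically in $\R^d$.}
\defproblem{\EMVD}{A distance space $(X,\rho)$ and an integer $d\ge1$.}{Modify the fewest distances so that the result embeds isometrically in $\R^d$.}

For fixed $d$, the first problem has a $2$-approximation~\cite{SWW,BFGRS} and the second has an approximation scheme~\cite{Fan,BDMN}. When $d$ is part of the input, the known polynomial-time ratios are $d+3$ for outliers~\cite{BFGRS} and $O(d+d^2/\log n)$ for modifications~\cite{Fan}, where $n=|X|$. The known lower bounds grow more slowly than every power of $n$. Fan~\cite{Fan} asked whether modifications also admit an $O(d)$-approximation.

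\medskip\noindent
EXAMPLE: Take points in $\R^3$ that all lie on a line, except for two points $p$ and $p'$. Rotate $p'$ about the line until it is coplanar with the line and $p$. The configuration becomes planar, and only the distance between $p$ and $p'$ changes. More generally, a configuration can be \emph{folded} into one dimension less whenever two hyperplanes each miss only a few points and no point is missed by both. We show that it is hard to tell whether such a fold exists or whether every repair is far more expensive.

\subsection{Our results}

Our main result rules out a linear approximation ratio for modifications.

\begin{theorem}\label{thm:mod}
For every $\eps>0$ there is a randomized polynomial-time reduction that maps a 3-CNF formula $\varphi$ to an integer $d$ and a distance space on $n>d$ points. The space is embeddable in $\R^{d+1}$, its squared distances are integers, and the following holds.
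\begin{itemize}
\item If $\varphi$ is satisfiable, then at most $n^{\eps}$ modifications make the space embeddable in $\R^d$.
\item Otherwise, with probability at least $2/3$, more than $n^{3/2-\eps}$ modifications are needed.
\end{itemize}
Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, \EMVD{} has no polynomial-time approximation within $n^{3/2-\eps}$ or $d^{3/2-\eps}$, for any $\eps>0$.
\end{theorem}

We do not determine the exact exponent, which now lies between $3/2$ and $2$. For outliers, the exponent is settled by a deterministic reduction.

\begin{theorem}\label{thm:out}
For every $\eps>0$, given a distance space on $n>d$ points that is embeddable in $\R^{d+1}$, it is NP-hard to distinguish whether at most $n^\eps$ or at least $n^{1-\eps}$ points must be deleted to embed it in $\R^d$. Thus, \EEO{} is NP-hard to approximate within $n^{1-\eps}$ or $d^{1-\eps}$, for any $\eps>0$.
\end{theorem}

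Both theorems rest on the following statement, where $|x|$ is the number of nonzero entries of $x$.

\begin{theorem}\label{thm:sparse}
For every $\eps>0$, given a subspace $\mathcal C\subseteq\R^n$ by integer equations, it is NP-hard to distinguish whether $\mathcal C$ contains a nonzero $x\in\{0,1\}^n$ with $|x|\le n^\eps$, or every nonzero $x\in\mathcal C$ has $|x|\ge n^{1-\eps}$.
\end{theorem}

We prove Theorem~\ref{thm:sparse} in Sections~\ref{sec:tables} and~\ref{sec:amp}, and Theorem~\ref{thm:out} follows from it quickly. Theorem~\ref{thm:mod} needs a further idea. A superlinear lower bound on the number of modifications must handle repairs that touch every point, so that no unmodified subspace remains to witness the dimension. We exclude such repairs in Section~\ref{sec:rigid} by choosing the inner product of the ambient space at random.

\subsection{Related work}

Sidiropoulos et al.~\cite{SWW} proved hardness of approximation within $2-\eps$ for outliers under the Unique Games Conjecture. Bentert et al.~\cite{BFGRS} proved that both problems are NP-hard for $d=1$ and fixed-parameter tractable in $d$ plus the solution size. They also proved W[1]-hardness for outliers in the solution size alone. Like ours, that reduction starts from an instance that is Euclidean in a higher dimension.

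For modifications, Bhore, Dey, de Mesmay, and Newman~\cite{BDMN} proved NP-hardness within $\Omega(\log n)$. Fan~\cite{Fan} ruled out the factor $2^{(\log n)^{1-\alpha}}$ unless NP has quasipolynomial-time algorithms. His instances can be repaired by moving a single point, so instances of that kind cannot give a gap above $n$.

For the sparsest vector of a real subspace, the strongest earlier bounds we know are due to Bhattiprolu, Guruswami, Lee, and Ren~\cite{BGLR}. They prove hardness within every constant under randomized reductions, and within $n^{c/\log\log n}$ unless NP has randomized subexponential-time algorithms. Over finite fields more is known. Song proved NP-hardness of the binary nearest codeword problem within $n^{1-\eps}$ (see~\cite{Gao}), and the minimum distance problem is treated in~\cite{SVP}. Our proof of Theorem~\ref{thm:sparse} works over any field, but we claim novelty only for the real case.

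Several of our tools are borrowed. Encoding labels by tables with equal marginals goes back to Arora, Babai, Stern, and Sweedyk~\cite{ABSS}. Our hash functions are the expanders of Guruswami, Umans, and Vadhan~\cite{GUV}. The gluing argument is modelled on the plane test of Raz and Safra~\cite{RS} and on tests for tensor codes~\cite{BS}, and we iterate it in the manner of proof composition~\cite{AS}. Proving rigidity by counting parameters is due to Valiant~\cite{Valiant}. His count does not apply directly here, because our matrices have low rank to begin with.

\section{Preliminaries}

A \emph{distance space} is a finite set $X$ with a symmetric function $\rho\colon X\times X\to\R_{\ge0}$ that vanishes on the diagonal. It is \emph{$d$-embeddable} if there are points $q_x\in\R^d$ with $\|q_x-q_y\|=\rho(x,y)$ for all $x,y$. As in~\cite{BFGRS}, the points need not be distinct. A realization is unique up to rigid motions, so a set that affinely spans $\R^{d+1}$ is not $d$-embeddable. Logarithms are binary.

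We use the following facts from real algebraic geometry.

\begin{proposition}[\cite{BPR,BCR}]\label{prop:rag}\leavevmode
\begin{enumerate}
\item A semialgebraic map does not increase dimension. The dimension of its domain is at most the dimension of its image plus the largest dimension of a fiber.
\item An existential formula over the reals with $v$ variables in total and $p$ polynomials of degree at most two is equivalent to a quantifier-free formula in which the number and the degrees of the polynomials are at most $(2p)^{v^{O(1)}}$.
\end{enumerate}
\end{proposition}

A \emph{weighting} of a finite set $V$ is a function $\mu\colon V\to\R$, possibly with negative values. We write $|\mu|$ for the size of its support and $\mathbf 1_v$ for the indicator of $v$. Its \emph{image} under a map $f$ is the weighting $f_*\mu(w)=\sum_{v:f(v)=w}\mu(v)$. A map \emph{isolates} $v$ in a set $T$ if no other element of $T$ has the same image as $v$.

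Let $h,q\ge2$ be powers of two, and let $t\ge2$ and $u\ge1$. Let $U$ be the space of polynomials of degree less than $t$ over $\F_q$, and let $O=\F_q^u$. Fix an irreducible polynomial $E$ of degree $t$ over $\F_q$; one can be found deterministically in time polynomial in $t$ and $\log q$~\cite{Shoup}. For $f\in U$, put $f^{[i]}=f^{h^i}\bmod E$. For $y\in\F_q$, define
\[
H_y\colon U\to O,\qquad H_y(f)=\bigl(f^{[0]}(y),\dots,f^{[u-1]}(y)\bigr),\qquad\text{and put}\quad \delta=2thu/q .
\]
The maps $H_y$ are $\F_2$-linear, and they are $\F_h$-linear if $q=h^2$. We extend them to $U^p$ coordinatewise. For $p=1$, the next lemma is the expansion theorem of~\cite{GUV}. We adapt its proof to all $p$.

\begin{lemma}\label{lem:guv}
Let $T\subseteq U^p$ with $|T|\le h^u$. There are at most $\delta q|T|$ pairs $(v,y)\in T\times\F_q$ such that $H_y$ does not isolate $v$ in $T$.
\end{lemma}

\begin{proof}
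Let $\kappa=|T|$ and $A=q-thu$. We may assume that both are positive. For each $y$, at most $2(\kappa-|H_y(T)|)$ elements are not isolated. So it suffices to prove that $\sum_y|H_y(T)|\ge A\kappa$. Suppose that this fails.

Let $\eta$ be a root of $E$, and let $\theta$ be transcendental over $\F_q(\eta)$. For $v=(f_1,\dots,f_p)$, put $Z_i^v(Y)=\sum_l\theta^{lh^i}f_l^{[i]}(Y)$. The point $(y,Z_0^v(y),\dots,Z_{u-1}^v(y))$ depends only on $y$ and $H_y(v)$. Hence there are fewer than $A\kappa$ such points with $v\in T$ and $y\in\F_q$. They are all zeros of some nonzero polynomial
\[
Q=\sum_{j<\kappa}P_j(Y)\,Z_0^{j_0}\cdots Z_{u-1}^{j_{u-1}},\qquad \deg P_j<A,
\]
over $\F_q(\eta,\theta)$, where $j_0,\dots,j_{u-1}$ are the base-$h$ digits of $j$. Since $\eta\notin\F_q$, we may divide by a power of $Y-\eta$ and assume that some $P_j(\eta)$ is nonzero.

For $v\in T$, the polynomial $Q(Y,Z_0^v(Y),\dots,Z^v_{u-1}(Y))$ has degree less than $q$ and vanishes on $\F_q$, so it is zero. Put $\xi_v=\sum_l\theta^lf_l(\eta)$. Then $Z_i^v(\eta)=\xi_v^{h^i}$, and substituting $Y=\eta$ gives $\sum_{j<\kappa}P_j(\eta)\xi_v^j=0$. The elements $\xi_v$ are distinct. Thus a nonzero polynomial of degree less than $\kappa$ has $\kappa$ roots, a contradiction.
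\end{proof}

\begin{lemma}\label{lem:inj}
Let $\delta<1$, let $\Gamma$ be a finite set, and let $\mu$ be a weighting of $U^p\times\Gamma$ with $|\mu|\le h^u$. If $(H_y\times\mathrm{id})_*\mu=0$ for all $y$, then $\mu=0$.
\end{lemma}

\begin{proof}
Otherwise, some $g\in\Gamma$ has $\mu(\cdot,g)\neq0$. By Lemma~\ref{lem:guv}, some $H_y$ isolates an element in the support of $\mu(\cdot,g)$. The weight of this element survives in the image.
\end{proof}

\section{Compressing a formula into small tables}\label{sec:tables}

In this section, we replace the table of all assignments of a formula by a few tables of polynomial size. The following theorem is the main result of the section.

\begin{theorem}\label{thm:tables}
For every $\gamma>0$ there is an integer $c$ with the following property. Let $\varphi$ be a 3-CNF formula with at most $N$ variables and $N$ clauses, where $N\ge c$. Let $s\ge c\log N$ be an integer, $K=2^s$, and $\Sigma=\F_2^{cs}$. In time $K^{O(1)}$ one can construct a homogeneous linear system $\Pi$ with integer coefficients and variables indexed by $[S]\times\Sigma$, where $S\le K^\gamma$, such that:
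\begin{enumerate}
\item if $\varphi$ is satisfiable, then for some $\sigma_1,\dots,\sigma_S\in\Sigma$, the indicator vector of $\{(a,\sigma_a):a\in[S]\}$ solves $\Pi$;
\item otherwise, every nonzero real solution of $\Pi$ has more than $K$ nonzero entries.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We show that sparse weightings of the hashed planes of a three-dimensional array come from a weighting of the whole array, provided that they agree on lines.
\item We use this to replace a large table by smaller ones without changing the sparse solutions.
\item We iterate the replacement. The number of new tables created per round decreases fast enough to keep the total below $K^\gamma$.
\end{enumerate}

\subsection{Gluing planes}

Let $q=h^2$. Then $U$ and $O$ have dimensions $2t$ and $2u$ over $\F_h$, and all tensor products are taken over $\F_h$. We write $H_x^i$ for $H_x$ applied to the $i$-th tensor factor. Such a map acts coordinatewise on copies of $U$, so Lemmas~\ref{lem:guv} and~\ref{lem:inj} apply to it. Maps applied to different factors commute.

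\begin{lemma}\label{lem:planes}
Let $\delta\le1/(4000t)$. For $x\in\F_q$, let $\mu_x^1$, $\mu_x^2$, $\mu_x^3$ be weightings of $O\otimes U\otimes U$, $U\otimes O\otimes U$, $U\otimes U\otimes O$, respectively. Suppose that their supports have total size $m\le h^u$, and that
\[
(H_y^j)_*\mu_x^i=(H_x^i)_*\mu_y^j\qquad\text{for all }i\ne j\text{ and }x,y\in\F_q .
\]
Then there is a weighting $\mu$ of $U^{\otimes3}$ with $|\mu|\le m$ such that $\mu_x^i=(H_x^i)_*\mu$ for all $i$ and $x$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. It suffices to find $v\in U^{\otimes3}$ and $\lambda\in\R$ such that subtracting $(H_x^i)_*(\lambda\mathbf 1_v)$ from every $\mu_x^i$ decreases $m$. The subtraction preserves the hypothesis.

Call $\mu_x^i$ a \emph{plane} of direction $i$, and call the elements of its support its \emph{atoms}. Atoms of different planes are regarded as different. For $i\neq j$, atoms $a$ of $\mu_x^i$ and $b$ of $\mu_y^j$ are \emph{partners} if $H_y^ja=H_x^ib$ and these two maps isolate $a$ and $b$ in the respective supports. Partners have equal weights, and an atom has at most one partner in each plane.

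\begin{claim}\label{cl:partner}
Let $i\ne j$. There are at most $\delta qm$ pairs $(a,y)$ such that $a$ is an atom of direction $i$ with no partner in $\mu_y^j$.
\end{claim}

\begin{proof}
Let $(a,y)$ be such a pair, with $a$ an atom of $\mu_x^i$. Suppose that $H_y^j$ isolates $a$. The common image of the two planes is then nonzero at $H_y^ja$, so some atom $b$ of $\mu_y^j$ has $H_x^ib=H_y^ja$. This atom is not isolated by $H_x^i$, and $(b,x)$ determines $(a,y)$. So we can charge every pair injectively to a failure of isolation in direction $i$ or $j$. Lemma~\ref{lem:guv} gives the bound.
\end{proof}

By symmetry, assume that at least $m/3$ atoms have direction $1$. For an atom $a$ of $\mu_x^1$, call $(y,z)$ \emph{good} if $a$ has partners $b$ in $\mu_y^2$ and $c$ in $\mu_z^3$, and $b$ and $c$ are partners of each other. Otherwise, call it \emph{bad}.

\begin{claim}\label{cl:good}
Some atom of direction $1$ has at most $15\delta q^2$ bad pairs.
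\end{claim}

\begin{proof}
We count bad triples $(a,y,z)$. By Claim~\ref{cl:partner}, $b$ or $c$ is missing in at most $2\delta q^2m$ triples. Since $(b,x)$ determines $(a,y)$, there are at most $\delta q^2m$ triples in which $b$ exists but has no partner in $\mu_z^3$.

In the remaining bad triples, $b$ has a partner $c'\ne c$ in $\mu_z^3$. Both $c$ and $c'$ are mapped by $H_x^1H_y^2$ to $H_y^2H_z^3a$, so $H_x^1H_y^2$ does not isolate $c$. Applying Lemma~\ref{lem:guv} first to $H_x^1$ and then to $H_y^2$ shows that there are at most $2\delta q^2m$ such triples $(c,x,y)$. Each of them determines $(a,y,z)$. The total is at most $5\delta q^2m$, and the claim follows by averaging.
\end{proof}

Fix such an atom, with weight $\lambda$ and partners $b_y$ and $c_z$ where they exist. Call a value of $y$, or of $z$, \emph{typical} if it occurs in at most $q/(16t)$ bad pairs. On each side, at most $240\delta tq\le q/16$ values are not typical.

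Choose a set $Y_0$ of $t$ typical values of $y$. Let $Z_1$ be the set of all $z$ that form a good pair with every element of $Y_0$. Then $|Z_1|\ge15q/16$. Choose a set $Z_0\subseteq Z_1$ of $t$ typical values, which is possible because $q\ge8000t^2$. Let $Y_1$ be the set of all $y$ that form a good pair with every element of $Z_0$. Then $Y_0\subseteq Y_1$ and $|Y_1|\ge15q/16$.

The first coordinate of $H_z$ evaluates a polynomial of degree less than $t$. Hence $f\mapsto(H_zf)_{z\in Z_0}$ is injective, and the same holds for $Y_0$. Let $\Lambda$ be an $\F_h$-linear left inverse of the former map, applied to the third factor, and put $v=\Lambda((c_z)_{z\in Z_0})$. For $y\in Y_1$,
\[
H_y^2v=\Lambda\bigl((H_y^2c_z)_{z\in Z_0}\bigr)=\Lambda\bigl((H_z^3b_y)_{z\in Z_0}\bigr)=b_y .
\]
For $z\in Z_1$ and all $y\in Y_0$, we get $H_y^2H_z^3v=H_z^3b_y=H_y^2c_z$. Therefore $H_z^3v=c_z$.

Subtracting the images of $\lambda\mathbf 1_v$ thus removes an atom from at least $15q/8$ planes. It adds at most one atom to each of the other planes, of which there are at most $9q/8$. So $m$ decreases.
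\end{proof}

\subsection{Refining a network}

Fix $K=2^s$. A \emph{network} consists of \emph{nodes}, which are finite vector spaces $V_a$ over $\F_2$, and \emph{links}. A link joins two distinct nodes $a$ and $b$. Its two \emph{ends} are linear maps $f\colon V_a\to W$ and $g\colon V_b\to W$, and its \emph{width} is $\dim W$. We require every node to have a link. Some nodes of dimension at most $7s$ are marked as \emph{terminals}.

A \emph{solution} assigns a weighting $\mu_a$ to every node so that $f_*\mu_a=g_*\mu_b$ for every link. Its \emph{size} is $\sum_a|\mu_a|$.

A network $\mathcal N'$ \emph{refines} $\mathcal N$ if every node of $\mathcal N'$ is equipped with a linear map into it from some node of $\mathcal N$, such that:
\begin{itemize}
\item both networks have the same terminals, equipped with the identity maps;
\item taking images under these maps sends solutions of $\mathcal N$ to solutions of $\mathcal N'$;
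\item every solution of $\mathcal N'$ of size at most $K$ is the image of a solution of $\mathcal N$ of size at most $K$.
\end{itemize}
Refinement is transitive.

Let $k=2^e$, where $e\ge12$ is an integer with $11e\le s$. Put
\[
\beta=\max\{\lceil s/k\rceil,11e\},\qquad h=2^\beta,\qquad q=h^2,\qquad u=\lceil s/\beta\rceil .
\]
Then $h^u\ge K$, $u\le k$, and $k^{11}\le h\le k^{11}K^{1/k}$. Since $\beta\le s$, we also have $\dim_{\F_2}O=2u\beta\le4s$. We use two values of $t$.
\begin{itemize}
\item The \emph{long} maps have $t=k^9$. Here $\delta\le 2/k<1$ and $\dim_{\F_2}U=2k^9\beta\ge k^8s$.
\item The \emph{short} maps have $t=k^3$. Here $\delta\le2/k^7\le1/(4000t)$ and $\dim_{\F_2}U^{\otimes3}=8k^9\beta\ge k^8s$.
\end{itemize}

\begin{lemma}\label{lem:round}
Suppose that all dimensions and widths in a network are at most $k^8s$. Then it has a refinement in which all dimensions and widths are at most $32k^6s$, and the number of links is larger by a factor of at most $k^{77}K^{7/k}$. The refinement can be constructed in time polynomial in $K$ and the description of the network.
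\end{lemma}

\begin{proof}
First, we narrow the links. Embed the target of each link linearly into the domain of the long maps. Replace the link $(f,g)$ by the $q$ links $(H_yf,H_yg)$. By Lemma~\ref{lem:inj}, applied to $f_*\mu_a-g_*\mu_b$, the solutions of size at most $K$ do not change. All widths are now at most $4s$.

Next, we split every nonterminal node $V$ using the short maps. Let $\omega_1,\dots,\omega_{2t}$ be a basis of $U$ over $\F_h$. Write each $v\in U^{\otimes3}$ as $\sum_jv_j\otimes\omega_j$ with $v_j\in U\otimes U$. Identify $V$ with a subspace $\bigoplus_jV_j\otimes\omega_j$, where the $V_j$ are $\F_2$-subspaces of $U\otimes U$. For every end $f\colon V\to W$ at this node, define
\[
\pi^f(v)=\bigl(f(v_j\otimes\omega_j)\bigr)_{j\le2t}\in W^{2t}.
\]
We build one \emph{gadget} for each such $f$. It has the following nodes.
\begin{itemize}
\item For $i\in\{1,2,3\}$ and $x\in\F_q$, the \emph{plane node} $A_x^i$ is the product of the target of $H_x^i$ with $W^{2t}$. Its map from $V$ is $v\mapsto(H_x^iv,\pi^f(v))$.
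\item For $z\in\F_q$ and $j\le2t$, the \emph{check node} $B_{z,j}$ consists of the triples $(c,w,\pi)$ in $(U\otimes U\otimes O)\times V_j\times W^{2t}$ with $\pi_j=f(w\otimes\omega_j)$. Its map from $V$ is $v\mapsto(H_z^3v,v_j,\pi^f(v))$.
\end{itemize}
We add the following links.
\begin{enumerate}
\item For $i<j$ and all $x,y$, link $A_x^i$ and $A_y^j$ by $H_y^j\times\mathrm{id}$ and $H_x^i\times\mathrm{id}$.
\item For all $x,z,j$, link $A_x^1$ and $B_{z,j}$ by $(a,\pi)\mapsto(H_z^3a,a_j,\pi)$ and $(c,w,\pi)\mapsto(H_x^1c,H_x^1w,\pi)$. Here $a=\sum_ja_j\otimes\omega_j$.
\item Order the gadgets of $V$. For all $x$, link the nodes $A_x^1$ of consecutive gadgets by $(a,\pi)\mapsto a$.
\end{enumerate}
Finally, we delete $V$ and replace each old end $f$ by the map $(a,\pi)\mapsto\sum_j\pi_j$ on the node $A_0^1$ of its gadget. Since $\sum_j\pi^f(v)_j=f(v)$, images of solutions are solutions.

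Now consider a new solution of size at most $K$, and fix a gadget. For every fixed $\pi$, the links of type~1 give the hypothesis of Lemma~\ref{lem:planes}. Combining the resulting weightings over all $\pi$, we obtain a weighting $\hat\mu$ of $U^{\otimes3}\times W^{2t}$. Its images are the weightings of the plane nodes, and $|\hat\mu|$ is at most their total size.

Compare the weighting of $B_{z,j}$ with the image of $\hat\mu$ under $(v,\pi)\mapsto(H_z^3v,v_j,\pi)$. By the links of type~2, they have the same image under $H_x^1$ for every $x$. Their supports have total size at most $K$. Hence they are equal by Lemma~\ref{lem:inj}.

Let $\hat\mu_j$ be the restriction of $\hat\mu$ to the pairs $(v,\pi)$ with $v_j\notin V_j$ or $\pi_j\ne f(v_j\otimes\omega_j)$. These are exactly the pairs mapped outside $B_{z,j}$. So the image of $\hat\mu_j$ under the above map is zero, and thus so is its image under $H_z^3\times\mathrm{id}$. This holds for every $z$, and Lemma~\ref{lem:inj} gives $\hat\mu_j=0$.

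Consequently, $\hat\mu$ is the image of a weighting $\mu^f$ of $V$ under $v\mapsto(v,\pi^f(v))$. By the links of type~3 and Lemma~\ref{lem:inj}, $\mu^f$ is the same for all gadgets of $V$. These weightings, together with those of the terminals, satisfy the old links. They have total size at most $K$, and their image is the given solution. So the new network is a refinement.

Every new dimension or width is at most $4t^2\cdot4s+4t^2\beta+2t\cdot4s\le32k^6s$. A gadget contributes at most $3q^2+2tq^2+q\le6tq^2$ links. The number of links therefore grows by a factor of at most $q(1+12tq^2)\le h^7\le k^{77}K^{7/k}$.
\end{proof}

\subsection{Compression}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
Choose an integer $e_0\ge12$ with $16/2^{e_0}\le\gamma/2$, and an integer $c\ge\max\{2^{8e_0},2600/\gamma\}$. Let $e_1=\lceil\log N\rceil$, so that $e_1\ge e_0$ and $11e_1\le s$.

The initial network has a node $V=\F_2^N$, which we embed in the domain of the long maps for $e_1$. For every clause $C$ and every $y\in\F_q$, it has a terminal $O\times\F_2^3$. This terminal is linked to $V$ by the identity and the map $v\mapsto(H_yv,v_C)$, where $v_C$ lists the values of the variables of $C$. Call an element of the terminal \emph{forbidden} if its last three bits falsify $C$.

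Put $e_{i+1}=\lfloor7e_i/8\rfloor$, and apply Lemma~\ref{lem:round} with $e=e_1,e_2,\dots$ for as long as $e_i\ge e_0$. This is possible because $6e_i+5\le8e_{i+1}$ whenever $e_i\ge12$. At the end, all dimensions and widths are at most $2^{8e_0}s\le cs$.

Over the rounds performed, $\sum_ie_i\le8e_1$ and $\sum_i2^{-e_i}\le2/2^{e_0}$. The initial network has at most $N(2N)^{22}K^{2/2^{e_0}}$ links. The final number $S$ of nodes is at most twice the final number of links, so
\[
S\le 2N(2N)^{22}(2N)^{616}K^{16/2^{e_0}}\le N^{1300}K^{\gamma/2}\le K^\gamma .
\]
Embed every final node in $\Sigma$. The system $\Pi$ states that its variables form a solution of the final network, and that they vanish on unused and forbidden elements.

If $v$ satisfies $\varphi$, then the images of $\mathbf 1_v$ form a solution of the required kind. Conversely, suppose that $\varphi$ is unsatisfiable, and consider a solution of $\Pi$ with at most $K$ nonzero entries. It is the image of a solution of the initial network of size at most $K$ that vanishes on forbidden elements. Let $\mu$ be the weighting of $V$ in that solution. For a clause $C$, the restriction of $\mu$ to the assignments falsifying $C$ has zero image under every $H_y$. By Lemma~\ref{lem:inj}, this restriction is zero. Every assignment falsifies some clause, so $\mu=0$, and the whole solution is zero.
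\end{proof}

\section{Amplifying the gap for sparse vectors}\label{sec:amp}

In this section, we prove Theorem~\ref{thm:sparse}. The tables of $\Pi$ have size $K^c$, which is much larger than the guaranteed support $K$. Taking a tensor power of $\Pi$ would preserve this imbalance. Instead, we keep one factor explicit at a time and store the other factors in hashed form on $m$ stacks. Moving a factor from one stack to another multiplies the support by at least $\sqrt K$. We show that such a move is possible until the support nearly fills $m-1$ of the stacks.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fix an integer $m\ge\max\{4,4/\eps\}$, and let $\gamma=1/(12m^2)$. Take $c$ from Theorem~\ref{thm:tables}, and let $\ell=2mc$. Given $\varphi$, with $N$ sufficiently large, let $s$ be the least multiple of $1/\gamma$ with $s\ge c\log N$. Construct $\Pi$, and put $L=K^\ell$. Note that $|\Sigma|=L^{1/(2m)}$.

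We use the maps $H_y$ with the parameters
\[
q=K^\gamma,\qquad u=\ell/\gamma+1,\qquad t=u+c/\gamma,\qquad h=q/g,
\]
where $g$ is the least power of two with $g\ge4tu$. The numbers $t,u,g$ are constants. Thus $\delta\le1/2$, and $h^u=Lq/g^u\ge L$ for large $N$. We have $|O|=LK^\gamma$ and $|U|=|O||\Sigma|$, so we may regard $H_y$ as a map $O\times\Sigma\to O$.

\medskip\noindent\textbf{Construction.}
A \emph{state} is an $m$-tuple of words over the alphabet $[S]\times\F_q$. It is \emph{open} if the total length of the words is $2\ell m^2$, and \emph{closed} if the total length is $2\ell m^2+1$. An open state $w$ has variables $x_w(\tau,a,\sigma)$ for $\tau\in O^m$, $a\in[S]$, and $\sigma\in\Sigma$. A closed state $w$ has variables $x_w(\tau)$ for $\tau\in O^m$. The subspace $\mathcal C$ is defined by two kinds of equations.
\begin{enumerate}
\item For every open $w$ and every $\tau$, the vector $x_w(\tau,\cdot,\cdot)$ solves $\Pi$.
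\item Let $w'$ be obtained from an open state $w$ by appending $(a,y)$ to its $j$-th word. Then $x_{w'}$ is the image of $x_w(\cdot,a,\cdot)$ under the map
\[
(\tau,\sigma)\mapsto(\tau_1,\dots,\tau_{j-1},H_y(\tau_j,\sigma),\tau_{j+1},\dots,\tau_m).
\]
\end{enumerate}
The number of open and closed states is $O((Sq)^{3\ell m^2})=O(\sqrt L)$. For large $N$, this number times $S$ is at most $L$. The number $n$ of variables therefore satisfies
\[
L^m\le n\le L\,|\Sigma|\,|O|^m\le L^{m+2},
\]
and the construction takes polynomial time.

\medskip\noindent\textbf{Satisfiable formulas.}
Take $\sigma_1,\dots,\sigma_S$ from Theorem~\ref{thm:tables}. Give the empty word the tag $0\in O$. If a word has tag $o$, give its extension by $(a,y)$ the tag $H_y(o,\sigma_a)$. Let $\tau(w)\in O^m$ list the tags of the words of $w$. Set $x_w(\tau(w),a,\sigma_a)=1$ for all open $w$ and all $a$, set $x_w(\tau(w))=1$ for all closed $w$, and set all other variables to zero. This is a nonzero vector of $\mathcal C$ with $|x|\le L\le n^{\eps}$.

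\medskip\noindent\textbf{Unsatisfiable formulas.}
Let $x\in\mathcal C$ be nonzero. By the equations of the second kind, $x_w\neq0$ for some open state $w$. The construction is symmetric in the $m$ words, so we may assume that the last word of this state has length at least $2\ell m$. For any state $w$, let $T_w\subseteq O^{m-1}$ be the projection of the support of $x_w$ to the coordinates $\tau_1,\dots,\tau_{m-1}$.

\begin{claim}\label{cl:grow}
Let $w$ be an open state with $T_w\ne\emptyset$ and a nonempty last word. Then $|x|\ge L^{m-2}$, or there is an open state $w''$ whose last word is shorter by one and which satisfies $|T_{w''}|\ge\sqrt K\,|T_w|$.
\end{claim}

\begin{proof}
Above each element of $T_w$ lies a nonzero solution of $\Pi$, which has more than $K$ nonzero entries. Hence, for some $a\in[S]$, the set
\[
P=\{(\tau_1,\dots,\tau_{m-1},\sigma):x_w(\tau,a,\sigma)\ne0\text{ for some }\tau_m\}
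\]
has size at least $K|T_w|/S$. For $j<m$, a \emph{$j$-fiber} is a class of elements of $P$ that agree in all coordinates other than $\tau_j$ and $\sigma$. Call a fiber \emph{light} if it has at most $L$ elements.

Suppose first that, for some $j<m$, the light $j$-fibers contain at least $|P|/(2m)$ elements. Apply Lemma~\ref{lem:guv} to each of them. For some $y$, the map $H_y$ isolates at least $|P|/(4m)$ elements within their $j$-fibers. Append $(a,y)$ to the $j$-th word of $w$ to get a closed state $w'$. The nonzero values above an isolated element are copied to $x_{w'}$, so $|T_{w'}|\ge|P|/(4m)$.

Now remove the last letter of the last word of $w'$ to get an open state $w''$. The weighting $x_{w'}$ is the image of a part of $x_{w''}$ under a map that preserves $\tau_1,\dots,\tau_{m-1}$. Hence $T_{w'}\subseteq T_{w''}$. For large $N$, we have $K/(4mS)\ge\sqrt K$, which gives the second outcome.

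Otherwise, choose an element of $P$ uniformly at random, and write $\mathrm H$ for Shannon entropy. Let $\tau_{-j}$ denote the coordinates $\tau_i$ with $i<m$ and $i\ne j$. For every $j<m$, the element lies in a $j$-fiber of size more than $L$ with probability at least $1-1/(2m)$. Thus
\[
\mathrm H(\tau_j\mid\tau_{-j})\ge\mathrm H(\tau_j,\sigma\mid\tau_{-j})-\log|\Sigma|\ge\Bigl(1-\frac1m\Bigr)\log L .
\]
The chain rule gives $\log|P|\ge\sum_{j<m}\mathrm H(\tau_j\mid\tau_{-j})\ge(m-2)\log L$. Since $|x|\ge|P|$, this is the first outcome.
\end{proof}

We apply Claim~\ref{cl:grow} up to $2\ell m$ times. If the first outcome never occurs, we reach a state $w$ with $|x|\ge|T_w|\ge K^{\ell m}=L^m$. In either case, $|x|\ge L^{m-2}\ge n^{(m-2)/(m+2)}\ge n^{1-\eps}$.
\end{proof}

\section{Rigidity of generic Euclidean distances}\label{sec:rigid}

In this section, we show that a configuration which is far from every hyperplane becomes expensive to flatten once the inner product is generic. Let $(p_x)_{x\in X}$ be $n$ points in $\R^{d+1}$. For a positive definite matrix $M$, put
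\[
\rho_M(x,y)^2=(p_x-p_y)^{\mathsf T}M(p_x-p_y).
\]
The space $(X,\rho_M)$ is $(d+1)$-embeddable, since it is realized by the points $M^{1/2}p_x$.

\begin{theorem}\label{thm:rigid}
Suppose that every affine hyperplane misses at least $D>0$ of the points $p_x$. Call a positive definite matrix $M$ \emph{bad} if at most $D^2/(24\sqrt n)$ modifications make $(X,\rho_M)$ $d$-embeddable. Then the bad matrices form a set with empty interior in the space of symmetric matrices.
\end{theorem}

The proof measures a repair by the number $\alpha$ of independent affine dependencies that it disturbs. If $\alpha$ is small, the repair is confined to few points and cannot lower the dimension. If $\alpha$ is large, the repair imposes about $\alpha^2/2$ conditions on $M$, but has only about $\alpha\sqrt n$ parameters with which to meet them.

\begin{proof}
Put $t=\lceil2\sqrt n\rceil$ and $b=D/(2t)$. Since $D\le n$ and $t\le 3\sqrt n$, we have
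\begin{equation}\label{eq:par}
2b+n/t\le t/2\qquad\text{and}\qquad D^2/(24\sqrt n)\le bD/4 .
\end{equation}
Let $M$ be bad, and let the points $q_x\in\R^d$ realize the modified distances. Fewer than $D/2$ points lie in more than $b$ modified pairs. Delete these points, and call the remaining set $X'$. Let $F$ be the graph of modified pairs on $X'$, and let $F_x$ be the neighborhood of $x$. Thus $|F_x|\le b$.

Let $\mathcal W\subseteq\R^{X'}$ consist of the vectors $(f(p_x))_{x\in X'}$, where $f$ ranges over the affine functions. Every nonzero affine function is nonzero at more than $D/2$ points of $X'$. In particular:
\begin{equation}\label{eq:dist}
\text{no nonzero vector of $\mathcal W$ is supported on a union of at most $t$ sets $F_x$.}
\end{equation}
Define the symmetric matrix $\Delta$ on $X'$ by
\[
\Delta_{xy}=\tfrac12\bigl(\rho_M(x,y)^2-\|q_x-q_y\|^2\bigr).
\]
Its column $x$ is supported on $F_x$. Let $\alpha$ be the dimension of the span of the columns modulo $\mathcal W$. Let $B\subseteq X'$ index $\alpha$ columns that form a basis modulo $\mathcal W$.

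\begin{claim}\label{cl:large}
$\alpha\ge t$.
\end{claim}

\begin{proof}
Suppose that $\alpha<t$. Each column differs from a combination of the columns in $B$ by a vector of $\mathcal W$, and this vector is zero by~\eqref{eq:dist}. So all nonzero rows of $\Delta$ lie in $\bigcup_{x\in B}F_x$, a set of at most $D/2$ points. The other points of $X'$ keep their mutual distances and affinely span $\R^{d+1}$. They cannot be realized in $\R^d$, a contradiction.
\end{proof}

\begin{claim}\label{cl:schur}
There is a semialgebraic map $\Phi$, depending only on the points $(p_x)_{x\in X'}$, such that the symmetric matrix $M+\Phi(\Delta)$ has corank at least $\alpha$.
\end{claim}

\begin{proof}
Let $Z=\{z\in\R^{X'}:\sum_xz_x=0\}$. For $z\in Z$, write $Pz=\sum_xz_xp_x$ and $Qz=\sum_xz_xq_x$. Expanding the squared distances gives
\[
\langle Qz,Qz'\rangle=(Pz)^{\mathsf T}M(Pz')+z^{\mathsf T}\Delta z'\qquad\text{for }z,z'\in Z .
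\]
This bilinear form is positive semidefinite and has rank at most $d$. The map $P\colon Z\to\R^{d+1}$ is onto, and its kernel is $Z_0=\mathcal W^\perp$. Fix a complement $Z_1$ of $Z_0$ in $Z$, and identify it with $\R^{d+1}$ through $P$. On $Z_1\oplus Z_0$, the form has the matrix
\[
\begin{pmatrix}M+\Delta_{11}&\Delta_{10}\\ \Delta_{01}&\Delta_{00}\end{pmatrix},
\]
where the blocks $\Delta_{ij}$ depend linearly on $\Delta$. Put $\Phi(\Delta)=\Delta_{11}-\Delta_{10}\Delta_{00}^{+}\Delta_{01}$, where $\Delta_{00}^+$ is the pseudoinverse. The rank formula for Schur complements of positive semidefinite matrices gives
\[
\rank\Delta_{00}+\rank(M+\Phi(\Delta))\le d .
\]

Since $\Delta$ is symmetric and $Z_0=\mathcal W^\perp$, the map $z\mapsto\Delta z$ has rank $\alpha$ on $Z_0$. If $z\in Z_0$ is in the kernel of $\Delta_{00}$, then $Qz=0$. It follows that $\Delta z$ is orthogonal to $Z$, so it is a constant vector. Therefore $\alpha\le\rank\Delta_{00}+1$, and $\rank(M+\Phi(\Delta))\le d+1-\alpha$.
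\end{proof}

Now fix $X'$, $F$, and $B$, and hence $\alpha=|B|$. Let $\mathcal D$ be the semialgebraic set of all symmetric matrices supported on $F$ whose columns in $B$ form a basis of the column span modulo $\mathcal W$.

\begin{claim}\label{cl:dim}
$\dim\mathcal D\le\alpha(2b+n/t)$.
\end{claim}

\begin{proof}
The columns in $B$ have at most $\alpha b$ free entries. Fix these columns, and let $\mathcal E$ be the sum of their span and $\mathcal W$. Column $x$ must lie in the space $\mathcal E_x$ of vectors of $\mathcal E$ that are supported on $F_x$. By Proposition~\ref{prop:rag}, it suffices to prove that $\sum_x\dim\mathcal E_x\le\alpha(b+n/t)$.

By~\eqref{eq:dist}, a sum of at most $t$ spaces $\mathcal E_x$ meets $\mathcal W$ trivially, so it has dimension at most $\alpha$. Starting from the zero space, keep adding a space $\mathcal E_x$ for as long as one increases the dimension by more than $\alpha/t$. This process stops after fewer than $t$ steps. It ends with a space $\mathcal J$ of dimension at most $\alpha$.

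Choose a set $I$ of $\dim\mathcal J$ coordinates such that no nonzero vector of $\mathcal J$ vanishes on $I$. The vectors of $\mathcal E_x$ that vanish on $I$ form a subspace that meets $\mathcal J$ trivially. Since the process has stopped, this subspace has dimension at most $\alpha/t$. Hence
\[
\dim\mathcal E_x\le\alpha/t+|I\cap F_x| .
\]
Finally, $\sum_x|I\cap F_x|=\sum_{y\in I}|F_y|\le\alpha b$.
\end{proof}

The symmetric matrices of corank at least $\alpha$ have codimension $\alpha(\alpha+1)/2$. By Claim~\ref{cl:schur}, every bad matrix with the data $X',F,B$ equals such a matrix minus $\Phi(\Delta)$ for some $\Delta\in\mathcal D$. By Claims~\ref{cl:large} and~\ref{cl:dim} and by~\eqref{eq:par},
\[
\dim\mathcal D\le\alpha t/2<\alpha(\alpha+1)/2 .
\]
These bad matrices thus lie in a semialgebraic set of positive codimension. There are finitely many choices of $X'$, $F$, and $B$, so the theorem follows.
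\end{proof}

A random matrix with polynomially many bits per entry is generic enough.

\begin{lemma}\label{lem:random}
Under the hypothesis of Theorem~\ref{thm:rigid}, one can sample in time $n^{O(1)}$ a positive definite integer matrix that is bad with probability at most $1/3$.
\end{lemma}

\begin{proof}
The hypothesis implies $d<n$. Fix a set of at most $D^2/(24\sqrt n)$ pairs. The statement that some points $q_x\in\R^d$ satisfy $\|q_x-q_y\|^2=\rho_M(x,y)^2$ on all other pairs is an existential formula in the entries of $M$. It has $O(n^2)$ variables and $O(n^2)$ polynomials of degree at most two.

Eliminate the quantifiers by Proposition~\ref{prop:rag}, for each of the at most $2^{n^2}$ sets of pairs. Let $\Psi$ be the product of all nonzero polynomials that occur. Its degree is at most $2^{n^C}$ for an absolute constant $C$. If $M$ is bad and $\Psi(M)\ne0$, then all these polynomials have constant signs near $M$. All nearby matrices are then bad, contrary to Theorem~\ref{thm:rigid}. So $\Psi$ vanishes on every bad matrix.

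Let $\Lambda=2^{n^C+2}$. Choose the entries $M_{ij}=M_{ji}$ independently and uniformly from $\{1,\dots,\Lambda\}$, and then add $(d+1)\Lambda$ to each diagonal entry. The resulting matrix is strictly diagonally dominant, hence positive definite. By the Schwartz--Zippel lemma, $\Psi(M)=0$ with probability at most $1/4$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, we derive the two geometric theorems from one construction. Apply Theorem~\ref{thm:sparse} with $\eps'=\eps/4$, where we may assume $\eps<1$. This gives a subspace $\mathcal C\subseteq\R^\nu$, and $\nu$ is as large as we wish. Let $r=\dim\mathcal C$. If $r=0$, the formula is unsatisfiable and we output a fixed no-instance. Otherwise, compute $a_1,\dots,a_\nu\in\mathbb Z^r$ with
\[
\mathcal C=\{(\langle a_i,g\rangle)_{i\le\nu}:g\in\R^r\}.
\]
Put $d=2r-1$, and take the $n=4\nu$ points
\[
(a_i,0),\quad(-a_i,0),\quad(0,a_i),\quad(0,-a_i)\qquad(i\le\nu)
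\]
in $\R^{d+1}=\R^r\times\R^r$. Note that $d<n$.

\begin{lemma}\label{lem:config}
If the formula is satisfiable, then there are two distinct linear hyperplanes $H$ and $H'$ that each miss at most $2\nu^{\eps'}$ of the points, and no point is missed by both. Otherwise, every affine hyperplane misses at least $\nu^{1-\eps'}$ of the points.
\end{lemma}

\begin{proof}
In the first case, let $g\ne0$ give a vector of $\mathcal C$ with at most $\nu^{\eps'}$ nonzero entries. Take $H$ and $H'$ orthogonal to $(g,0)$ and $(0,g)$ in the standard inner product.

In the second case, a hyperplane that avoids the origin misses a point of each of the $2\nu$ antipodal pairs. A hyperplane through the origin has a normal $(g,g')$, where we may assume that $g\ne0$. It misses $(a_i,0)$ whenever $\langle a_i,g\rangle\ne0$, which holds for at least $\nu^{1-\eps'}$ indices $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
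Use the standard Euclidean distances. If the formula is satisfiable, delete the points outside $H$. There are at most $2\nu^{\eps'}\le n^\eps$ of them, and the rest is $d$-embeddable. Otherwise, after deleting fewer than $\nu^{1-\eps'}$ points, the rest affinely spans $\R^{d+1}$ and is not $d$-embeddable. For large $\nu$, we have $\nu^{1-\eps'}\ge n^{1-\eps}$. The approximation bounds follow because $\eps$ is arbitrary and $d<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Sample $M$ as in the proof of Lemma~\ref{lem:random}, and output $(X,\rho_M)$ together with $d$. This space is $(d+1)$-embeddable and has integer squared distances.

Suppose that the formula is satisfiable. Equip $\R^{d+1}$ with the inner product $M$, and choose an isometry of $H'$ onto $H$ that fixes $H\cap H'$ pointwise. Every point outside $H$ lies in $H'$. Apply the isometry to these points and leave the others in place. All points now lie in $H$, which has dimension $d$. A distance can change only between a point outside $H$ and a point outside $H'$. So at most $4\nu^{2\eps'}\le n^\eps$ distances are modified, for every choice of $M$.

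Suppose that the formula is unsatisfiable. By Lemma~\ref{lem:config}, Theorem~\ref{thm:rigid} applies with $D=\nu^{1-\eps'}$. By Lemma~\ref{lem:random}, with probability at least $2/3$ the number of modifications needed exceeds
\[
\frac{D^2}{24\sqrt n}=\frac{\nu^{3/2-\eps/2}}{48}\ge n^{3/2-\eps}
\]
for large $\nu$. The ratio between the two cases exceeds $n^{3/2-2\eps}$. Since $\eps$ is arbitrary and $d<n$, the approximation bounds follow.
\end{proof}

\end{document}
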